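\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\hole}[1]{\langle\!\langle #1|}
\newcommand{\z}{\mathbf z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cN}{\mathcal N}
\newcommand{\la}{\lambda}
\newcommand{\e}{\epsilon}

\title{Correlation functions of the XXZ chain in a magnetic field\\
from the eigenvalue equation of the transfer matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the multiple integral representation of Kitanine, Maillet and Terras for the ground state correlation functions of the XXZ spin-$\frac12$ chain in a magnetic field, for all $\Delta>-1$. Bethe vectors are labelled by the parameters missing from a fixed set. In these variables the eigenvalue equation of the transfer matrix is a discrete Lieb equation, and the determinant of densities follows from antisymmetry. No formula for scalar products or norms is needed. At zero field we recover the integrals of Jimbo, Miwa and collaborators; for $-1<\Delta\le1$ the field is switched off after the thermodynamic limit.
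\end{abstract}

\section{Introduction}

Consider the periodic chain of even length $M$ with Hamiltonian
\begin{equation}\label{ham}
H=\sum_{n=1}^M\Bigl\{\sigma^x_n\sigma^x_{n+1}+\sigma^y_n\sigma^y_{n+1}
+\Delta(\sigma^z_n\sigma^z_{n+1}-1)-\frac h2\,\sigma^z_n\Bigr\},
\qquad \Delta>-1,\quad h\ge0 .
\end{equation}
Let $\ket\psi$ be its ground state, and let $E_j^{\e'\e}$, $\e,\e'\in\{1,2\}$, be the matrix units at site $j$. Every static correlation function at zero temperature is a linear combination of the blocks
\begin{equation}\label{block}
F_m=\frac{\bra\psi E_1^{\e'_1\e_1}\cdots E_m^{\e'_m\e_m}\ket\psi}{\langle\psi\ket\psi}.
\end{equation}
Kitanine, Maillet and Terras \cite{KMT} expressed the limit of $F_m$ as $M\to\infty$ by an $m$-fold integral. Its integrand is an elementary function times an $m\times m$ determinant of solutions of the Lieb equation. At $h=0$ it reduces to the integrals found earlier in \cite{JMMN,JM}. Our purpose is to prove this representation more simply.

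Let us recall how it has been obtained so far. In \cite{KMT} the block is expanded in scalar products of Bethe vectors. These are evaluated by Slavnov's formula \cite{Sla} and divided by the Gaudin--Korepin norm \cite{Kor}. The ratio of two determinants of macroscopic size is then reduced to a small determinant, and its prefactors are matched with the coefficients of the expansion. The later proofs at finite temperature \cite{GHS} and finite length \cite{DGHK} follow the same plan; see also \cite{BG}. A recent method based on conservation laws \cite{Fuk} works differently, but applies to observables that have first been decomposed into local closed forms.

The closest idea to ours is due to Belliard and Slavnov \cite{BS}. They observed that the eigenvalue equation of the transfer matrix is a linear system for the scalar products. They transformed this system by interpolation and solved it for generic parameters, which gives Slavnov's formula. We borrow the system and the interpolation step, but we do not need the general solution.

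Our proof stays within one set $X$, made of the Bethe roots and $m$ auxiliary points. A Bethe vector is labelled by its \emph{holes}, the points of $X$ which it omits, and is normalized to be antisymmetric in them. This has two effects.
\begin{enumerate}
\item Each element of the monodromy matrix creates zero, one or two holes. The coefficients are the factors of the final integrand, so nothing has to be matched afterwards.
\item In each hole variable, the eigenvalue equation is the discrete Lieb equation. An antisymmetric function which solves it in each of $m$ variables is an $m\times m$ determinant.
\end{enumerate}
The inputs are the textbook action of the monodromy matrix on Bethe vectors and the known description of the ground state roots \cite{YY,Koz}.

One point about limits should be stated at the outset. For $h=0$ and $-1<\Delta\le1$ the Fermi zone is unbounded. We prove the formula there for the state obtained by taking first $M\to\infty$ and then $h\downarrow0$. In \cite{KMT} one sets $h=0$ first and takes for granted that the sums over roots become integrals over the whole line. With the same rule, our finite chain formula gives the result in that order too. We do not prove this rule for the unbounded summands that occur. In all other cases the thermodynamic limit is taken directly at the given field.

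Section 2 fixes the notation and the inputs. Section 3 contains the whole algebraic argument. The representation in a field is obtained in section 4, and its zero field form in section 5. Appendix A supplies the estimate for the limit $h\downarrow0$.

\section{The XXZ chain and its ground state}

To treat all regimes together, with real rapidities, we put $\eta=-i\zeta$ and
\[
\begin{array}{lll}
s(x)=\sinh x, & \Delta=\cos\zeta,\ 0<\zeta<\pi, & \text{if } -1<\Delta<1,\\
s(x)=x, & \zeta=1, & \text{if } \Delta=1,\\
s(x)=\sin x, & \Delta=\cosh\zeta,\ \zeta>0, & \text{if } \Delta>1 .
\end{array}
\]
Let $R(u)$ be the six-vertex $R$-matrix with weights $1$, $b=s(u)/s(u+\eta)$ and $c=s(\eta)/s(u+\eta)$. The monodromy matrix is
\[
T(u)=R_{0M}(u-\tfrac\eta2)\cdots R_{01}(u-\tfrac\eta2)
=\begin{pmatrix}A(u)&B(u)\\ C(u)&D(u)\end{pmatrix}.
\]
On the state $\bra0$ with all spins up, $A$ and $D$ have the eigenvalues $1$ and $d(u)=s^M(u-\frac\eta2)/s^M(u+\frac\eta2)$. For a finite set $Y$ write
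\[
\bra Y=\bra0\prod_{y\in Y}C(y),\qquad Q_Y(x)=\prod_{y\in Y}s(x-y).
\]
With $Z=Y\cup\{u\}$, the basic formulas of the algebraic Bethe ansatz \cite{KBI} are $\bra YC(u)=\bra Z$ and
\begin{align}
\bra YA(u)&=\sum_{x\in Z}\frac{Q_Y(x-\eta)}{Q_{Z\setminus x}(x)}\,\bra{Z\setminus x},
\qquad
\bra YD(u)=\sum_{y\in Z}\frac{d(y)\,Q_Y(y+\eta)}{Q_{Z\setminus y}(y)}\,\bra{Z\setminus y},\label{AD}\\
\bra YB(u)&=\sum_{y\in Z}\ \sum_{x\in Z\setminus y}
\frac{d(y)\,Q_Y(y+\eta)}{Q_{Z\setminus y}(y)}\,
\frac{Q_Y(x-\eta)}{Q_{Z\setminus\{x,y\}}(x)}\,
\frac{\bra{Z\setminus\{x,y\}}}{s(x-y-\eta)} .\label{B}
\end{align}
Let $L$ be a set of $N$ points, let $Q=Q_L$, and put
\begin{equation}\label{tau}
\fa(u)=d(u)\,\frac{Q(u+\eta)}{Q(u-\eta)},\qquad
\tau(u)=\bigl(1+\fa(u)\bigr)\frac{Q(u-\eta)}{Q(u)} .
\end{equation}
The Bethe equations say that $\fa=-1$ on $L$. Then $\tau$ is regular on $L$, and $\bra L(A+D)(u)=\tau(u)\bra L$.

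Set $t=s'/s$. The kernel $K$ and the derivative of the bare momentum $p_0$ are both built from one function $\kappa$:
\[
\kappa(x)=\frac{t(x+\eta)-t(x)}{2\pi i},\qquad
K(x)=\kappa(x)+\kappa(-x),\qquad
p_0'(x)=2\pi\,\kappa(x-\tfrac\eta2).
\]
On the real line $p_0'$ is even and positive. For $\Delta\ge0$ the Fourier transform of $K$ is nonnegative (for $\Delta>1$, its Fourier coefficients are). For $|\Delta|<1$ the kernel has the sign of $\Delta$, and $\int_{\mathbb R}|K|=|1-2\zeta/\pi|<1$. Let $I=[-\Lambda,\Lambda]$, with $\Lambda\le\pi/2$ if $\Delta>1$, and let $K_If(x)=\int_IK(x-y)f(y)\,dy$. By the properties just listed, $1+K_I$ is invertible. The density $\rho$ is defined on $\mathbb R$ by the Lieb equation
\begin{equation}\label{lieb}
\rho+K_I\rho=\frac{p_0'}{2\pi}.
\end{equation}

We use the following known facts.
\begin{itemize}
\item[(a)] For $N\le M/2$, the lowest state with $N$ down spins is unique. It is a Bethe state whose roots are real and distinct (modulo $\pi$ if $\Delta>1$) \cite{YY}.
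\item[(b)] Let $N/M$ tend to a limit in $(0,\frac12]$, and fix $\Lambda$ by $\int_I\rho=\lim N/M$. Then $\rho>0$ on $\mathbb R$, and
\begin{equation}\label{cond}
\frac1M\sum_{\la\in L}f(\la)\longrightarrow\int_If(x)\rho(x)\,dx
\end{equation}
for every bounded Lipschitz function $f$. If $\Lambda<\infty$, the roots stay in a bounded set\footnote{For $\Delta>1$ they are taken modulo $\pi$. Otherwise they lie where the counting function is between $\pm N/2M$, and by \eqref{cond} this function converges uniformly to the strictly increasing function $\int_0^x\rho$.} \cite{YY,Koz}.
\item[(c)] The field only selects the limit of $N/M$, and hence $\Lambda$ \cite{YY,DGK}. The condition is $\varepsilon(\Lambda)=0$, where $\varepsilon+K_I\varepsilon=h-2|s(\eta)|p_0'$, except that $\Lambda=\pi/2$ when $\Delta>1$ and $h$ is below its critical value. For $\Delta\le1$, $\Lambda$ is finite when $h>0$ and tends to infinity as $h\downarrow0$. For $h\ge4(1+\Delta)$ one takes $L=\emptyset$ and $\Lambda=0$.
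\end{itemize}
From now on $L$ is the set of ground state roots. Thus $(A+D)(u)\ket\psi=\tau(u)\ket\psi$, and $\bra\psi$ may be replaced by $\bra L$ in \eqref{block}. In the massive phase a second Bethe state, with real roots and the same density, becomes degenerate with the first \cite{IKMT}. The proof applies to it without change.

\section{Correlation functions of the finite chain}

By conservation of spin, $F_m=0$ unless $\#\{j:\e_j=1\}+\#\{j:\e'_j=2\}=m$, which we assume. We enumerate these two sets as
\[
\{j:\e_j=1\}=\{j_1>\dots>j_p\},\qquad \{j:\e'_j=2\}=\{j_{p+1}<\dots<j_m\}.
\]

\subsection{Local operators}

The matrix $R(0)$ is the permutation $\Pi$. Hence $T(\frac\eta2)=\Pi_{0M}\cdots\Pi_{01}=\Pi_{01}U$, where $U=\Pi_{1M}\cdots\Pi_{12}$ is the shift, $UE_jU^{-1}=E_{j+1}$. In components, $T_{\e\e'}(\frac\eta2)=E_1^{\e'\e}U$. So $(A+D)(\frac\eta2)=U$ and
\begin{equation}\label{shift}
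T_{\e_1\e'_1}(\tfrac\eta2)\cdots T_{\e_m\e'_m}(\tfrac\eta2)=E_1^{\e'_1\e_1}\cdots E_m^{\e'_m\e_m}\,U^m .
\end{equation}
This is the familiar argument of \cite{MT,GK}. As in \cite{DGHK}, we keep the chain homogeneous and separate only the spectral parameters. Put $\xi_k=\frac\eta2+kv$ for $1\le k\le m$. Since $\fa(\frac\eta2)=0$,
\begin{equation}\label{reg}
F_m=\lim_{v\to0}\ \frac{\bra LT_{\e_1\e'_1}(\xi_1)\cdots T_{\e_m\e'_m}(\xi_m)\ket\psi}{\langle L\ket\psi}\,
\prod_{k=1}^m\frac{Q(\xi_k)}{Q(\xi_k-\eta)} .
\end{equation}

\subsection{Action of the monodromy matrix on holes}

Let $X_j=L\cup\{\xi_1,\dots,\xi_j\}$ and $X=X_m$. For small $v\ne0$ and distinct $x,y\in X$, neither $s(x-y)$ nor $s(x-y+\eta)$ vanishes. To a list $\z=(z_1,\dots,z_n)$ of points of $X_j$ we attach the covector
\begin{equation}\label{holes}
\hole\z_j=\prod_{a>b}s(z_a-z_b)\,\prod_{a}\frac{Q(z_a-\eta)}{Q_{X_j\setminus z_a}(z_a)}\ \bra{X_j\setminus\z}.
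\end{equation}
It is antisymmetric in the holes $z_a$, and vanishes if two of them coincide. The normalization absorbs the denominators of \eqref{AD} and \eqref{B}. Indeed, for $Z=X_j\setminus\z$ and $x\in Z$,
\begin{equation}\label{add}
\hole\z_j=\gamma\,\bra Z,\qquad
\hole{\z,x}_j=\gamma\,\frac{Q(x-\eta)}{Q_{Z\setminus x}(x)}\,\bra{Z\setminus x},
\end{equation}
with the same number $\gamma$.

Put $\eta_a=-\eta$ for $a\le p$ and $\eta_a=\eta$ for $a>p$, and define
\begin{equation}\label{W}
W(\z)=\frac{\prod_{a=1}^m\Bigl(\prod_{k<j_a}s(z_a-\xi_k+\eta_a)\prod_{k>j_a}s(z_a-\xi_k)\Bigr)}
{\prod_{a>b}s(z_a-z_b+\eta)} .
\end{equation}
The following is the multiple action formula of \cite{KMT,GHS} in the normalization \eqref{holes}.

\begin{lemma}\label{action}
$\displaystyle
\bra LT_{\e_1\e'_1}(\xi_1)\cdots T_{\e_m\e'_m}(\xi_m)
=\sum_{\z\in X^m}W(\z)\prod_{a>p}\fa(z_a)\ \hole\z_m .$
\end{lemma}

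\begin{proof}
Apply \eqref{AD} and \eqref{B} with $Y=X_{j-1}\setminus\z$ and $u=\xi_j$, so that
$Q_Y(x)=Q(x)\prod_{k<j}s(x-\xi_k)/\prod_as(x-z_a)$.
Use \eqref{add}, and move the hole $x$ to the front of the list by antisymmetry. This gives
\[
\hole\z_{j-1}\,T(\xi_j)=\prod_as(z_a-\xi_j)
\begin{pmatrix}
\displaystyle\sum_x\alpha(x)\,\hole{x,\z}_j\quad&
\displaystyle\sum_{x,y}\frac{\alpha(x)\beta(y)}{s(y-x+\eta)}\,\hole{x,\z,y}_j\\[3ex]
\hole\z_j&
\displaystyle\sum_y\beta(y)\,\hole{\z,y}_j
\end{pmatrix},
\]
where $x$ and $y$ run over $X_j$ and
\[
\alpha(x)=\frac{\prod_{k<j}s(x-\xi_k-\eta)}{\prod_as(z_a-x+\eta)},\qquad
\beta(y)=\fa(y)\,\frac{\prod_{k<j}s(y-\xi_k+\eta)}{\prod_as(y-z_a+\eta)} .
\]
So step $j$ creates a hole on the left if $\e_j=1$, and one on the right if $\e'_j=2$. Start from $\hole\emptyset_0=\bra L$. The $a$-th hole of the final list is created at step $j_a$, and gains the factor $s(z_a-\xi_k)$ at each later step $k$. Each pair of holes contributes one denominator. The product is \eqref{W}. Finally, $W$ vanishes if $z_a=\xi_k$ with $k>j_a$, so every sum may be extended to $X$.
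\end{proof}

\subsection{Scalar products and the discrete Lieb equation}

It remains to find the antisymmetric function $\Omega(\z)=\hole\z_m\,\ket\psi$ on $X^m$. One value can be read from the definition:
\begin{equation}\label{norm}
\Omega(\xi_1,\dots,\xi_m)=\frac{\langle L\ket\psi}{V}\prod_{k=1}^m\frac{Q(\xi_k-\eta)}{Q(\xi_k)},
\qquad V=\prod_{k<l}s(\xi_k-\xi_l).
\end{equation}
The others follow from the eigenvalue equation. For $\la,\mu\in L$ put
\begin{equation}\label{N}
\cN_{\la\mu}=M\rho_M(\la)\,\delta_{\la\mu}+K(\la-\mu),\qquad
\rho_M(x)=\frac{p_0'(x)}{2\pi}-\frac1M\sum_{\mu\in L}K(x-\mu).
\end{equation}
Differentiating \eqref{tau} gives $\fa'/\fa=-2\pi iM\rho_M$.

\begin{lemma}\label{key}
For every $\z\in X^{m-1}$ and $\la\in L$,
\begin{equation}\label{dlieb}
\sum_{\mu\in L}\cN_{\la\mu}\,\Omega(\z,\mu)=-\sum_{k=1}^mf_k(\la)\,\Omega(\z,\xi_k),
\qquad f_k(\la)=\kappa(\la-\xi_k)-\fa(\xi_k)\,\kappa(\xi_k-\la).
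\end{equation}
\end{lemma}

\begin{proof}
We may assume that the entries of $\z$ are distinct, so that $Z=X\setminus\z$ has $N+1$ points. Let $u\in Z$ and $P=Q_{Z\setminus u}$; note that $P$ vanishes on $Z\setminus u$. By \eqref{AD} and \eqref{add}, the equation $\bra{Z\setminus u}\bigl(A(u)+D(u)-\tau(u)\bigr)\ket\psi=0$ reads
\begin{equation}\label{baxter}
\sum_{x\in X}\frac{P(x-\eta)+d(x)P(x+\eta)-\tau(x)P(x)}{Q(x-\eta)}\ \Omega(\z,x)=0 .
\end{equation}
This is linear in $P$. The $N+1$ functions $Q_{Z\setminus u}$ form a Lagrange basis of the homogeneous polynomials of degree $N$ in $s(x)$ and $s'(x)$. Hence \eqref{baxter} holds for every such polynomial.

Choose $P(x)=Q_{L\setminus\la}(x)\,s'(x-\la)=Q(x)\,t(x-\la)$. The coefficient in \eqref{baxter} becomes $-2\pi i$ times
\[
\kappa(\la-x)-\fa(x)\,\kappa(x-\la)=K(\la-x)-\bigl(1+\fa(x)\bigr)\kappa(x-\la).
\]
At $x=\xi_k$ this is $f_k(\la)$. At a root $x=\mu\ne\la$ it is $K(\la-\mu)$. At $x=\la$ it is $K(0)+\fa'(\la)/2\pi i=\cN_{\la\la}$.
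\end{proof}

\begin{theorem}\label{finite}
Let $M>m^2$ and let $\cN$ be invertible. Define functions $g_1,\dots,g_m$ on $X$ by
\begin{equation}\label{g}
\sum_{\mu\in L}\cN_{\la\mu}\,g_k(\mu)=\kappa(\la-\xi_k)\quad(\la\in L),\qquad g_k(\xi_l)=-\delta_{kl}.
\end{equation}
Then
\begin{equation}\label{sum}
F_m=(-1)^p\lim_{v\to0}\frac{\Sigma_M(v)}V,\qquad
\Sigma_M(v)=\sum_{\z\in X^p\times L^{m-p}}W(\z)\,\det\bigl[g_k(z_a)\bigr]_{a,k=1}^m .
\end{equation}
\end{theorem}

\begin{proof}
Define $\hat g_k$ by \eqref{g} with $f_k(\la)$ in place of $\kappa(\la-\xi_k)$. By Lemma \ref{key},
$\Omega(\z,x)=-\sum_k\hat g_k(x)\,\Omega(\z,\xi_k)$ for all $x\in X$. By antisymmetry the same holds in each of the $m$ variables, so
\begin{equation}\label{det}
\Omega(z_1,\dots,z_m)=(-1)^m\det\bigl[\hat g_k(z_a)\bigr]\ \Omega(\xi_1,\dots,\xi_m).
\end{equation}
By Lemma \ref{action} and \eqref{norm}, the expression under the limit in \eqref{reg} is therefore
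\[
\frac{(-1)^m}{V}\sum_{\z\in X^m}W(\z)\prod_{a>p}\fa(z_a)\,\det\bigl[\hat g_k(z_a)\bigr].
\]
This is a polynomial in the numbers $\fa(\xi_k)=O(v^M)$. Its coefficients have poles of order at most $m^2$ at $v=0$: at most $\binom m2$ from each of $1/V$ and $W$, and at most $m$ from the determinant. So we may set $\fa(\xi_k)=0$ without changing the limit. As $\fa=-1$ on $L$, this gives \eqref{sum}.
\end{proof}

\noindent\emph{Remark.} The norm formula is not needed even to see that $\langle L\ket\psi\neq0$. Relation \eqref{det} uses only the eigenvalue equation and the invertibility of $\cN$. For $m=N$ it makes $\bra0C(\xi_1)\cdots C(\xi_N)\ket\psi$ a multiple of $\langle L\ket\psi$. By \eqref{shift}, the former is at $v=0$ a component of the ground state, which is nonzero by the Perron--Frobenius theorem.

\section{Thermodynamic limit in a magnetic field}

In this section $\Lambda<\infty$, that is, $h>0$ or $\Delta>1$. Formula \eqref{sum} already has the shape of the result, and we only have to replace sums by integrals. Let $|v|\le r=\min(\zeta,1)/4m$, so that $-\frac{3\zeta}4\le\operatorname{Im}\xi_k\le-\frac\zeta4$. Define $G_k$ on $\mathbb R$ by
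\begin{equation}\label{G}
G_k(x)+K_IG_k(x)=\kappa(x-\xi_k).
\end{equation}

\begin{lemma}\label{limit}
For large $M$ the matrix $\cN$ is invertible, and uniformly in $|v|\le r$,
\[
\sum_{\la\in L}\Bigl|\,g_k(\la)-\frac{G_k(\la)}{M\rho(\la)}\Bigr|\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
The roots stay in a compact set. There \eqref{cond} holds uniformly over bounded equicontinuous families of functions. Hence $\rho_M\to\rho$ uniformly, and $\cN$ maps the vector $G_k/M\rho$ to $\kappa(\la-\xi_k)+o(1)$, uniformly in $\la$ and $v$.

Moreover the symmetric matrix $\cN$ satisfies $\cN\ge cM$ for some $c>0$. For $\Delta\ge0$ this holds because $K$ is positive semidefinite and $\rho>0$. For $\Delta<0$ it holds because the off-diagonal entries are negative and the row sums are $Mp_0'(\la)/2\pi$. By the Cauchy--Schwarz inequality, the sum in the statement is at most $N\,o(1)/cM$.
\end{proof}

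To state the result, let $W_0$ be the function \eqref{W} at $v=0$,
\[
W_0(\z)=\frac{\prod_{a\le p}s^{j_a-1}(z_a+\frac{3i\zeta}2)\ \prod_{a>p}s^{j_a-1}(z_a-\frac{i\zeta}2)\
\prod_{a}s^{m-j_a}(z_a+\frac{i\zeta}2)}{\prod_{a>b}s(z_a-z_b-i\zeta)},
\]
and define $\rho_1,\dots,\rho_m$ by
\begin{equation}\label{rhob}
\rho_b+K_I\rho_b=\frac{p_0^{(b)}}{2\pi\,(b-1)!}.
\end{equation}

\begin{theorem}[Kitanine, Maillet, Terras]\label{main}
Let $\Delta>-1$ and $h>0$, or let $\Delta>1$ and $h\ge0$. Then
\begin{equation}\label{result}
\lim_{M\to\infty}F_m=(-1)^p\prod_{a=1}^p\Bigl(\int_{-\Lambda}^{\Lambda}+\oint\Bigr)dz_a
\prod_{a=p+1}^m\int_{-\Lambda}^{\Lambda}dz_a\ \ W_0(\z)\,\det\bigl[\rho_b(z_a)\bigr]_{a,b=1}^m .
\end{equation}
Here $\oint$ is $2\pi i$ times the residue at $-i\zeta/2$, taken before the real integrations. The polar part of $\rho_b$ at this point is that of the right-hand side of \eqref{rhob}.
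\end{theorem}

This is the representation of \cite[section 6]{KMT}, where the segment and the loop are written as a single path passing below the pole.

\begin{proof}
Split $\Sigma_M$ into terms in which $z_a=\xi_{k_a}$ for $a$ in a set $J\subset\{1,\dots,p\}$, while the other variables run over $L$. The determinant vanishes unless the $k_a$ are distinct, and $W$ vanishes unless $k_a\le j_a$. In that case:
\begin{itemize}
\item[$(*)$] for $a\in J$ and $b<a$ we have $k_a<j_b$, so the denominator $s(z_a-z_b+\eta)$ cancels against the factor $s(z_b-\xi_{k_a}-\eta)$ of the numerator.
\end{itemize}
In the remaining denominators $z_a$ is real, so their arguments have imaginary part in $[-\zeta,-\frac\zeta4]$. Thus in each term $W$ is smooth in the real variables and holomorphic in $|v|\le r$.

By Lemma \ref{limit} and \eqref{cond}, $\Sigma_M(v)$ converges uniformly to the expression $\Sigma(v)$ in which every $\sum_{z\in L}g_k(z)$ is replaced by $\int_Idz\,G_k(z)$. By \eqref{sum}, the functions $\Sigma_M/V$ are holomorphic in the whole disc. They converge uniformly on its boundary, hence also inside. Therefore $\Sigma/V$ is holomorphic and
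\begin{equation}\label{inter}
\lim_{M\to\infty}F_m=(-1)^p\,\frac{\Sigma(v)}V\bigg|_{v=0}.
\end{equation}

The right-hand side is a multiple of the Taylor coefficient of $\Sigma$ of order $\binom m2$, so it can be computed under the integral signs. Fix $J$ and generic values of the real variables. The function $\kappa(z-\xi_k)$ has the residue $-1/2\pi i$ at $\xi_k$. So the sum over $z_a\in\{\xi_1,\dots,\xi_m\}$ equals an integral over a small circle around $\frac\eta2$, with entries $\kappa(z_a-\xi_k)$ in row $a$. Now the columns of the determinant are the values at $\xi=\xi_1,\dots,\xi_m$ of one holomorphic vector function of $\xi$. Dividing by $V$ and letting $v\to0$ replaces them by its derivatives $(-\partial_\xi)^{b-1}/(b-1)!$ at $\xi=\frac\eta2$. This operation turns $\kappa(z-\xi)$ into the right-hand side of \eqref{rhob}, and so turns the solution of \eqref{G} into $\rho_b$.
\end{proof}

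\section{Zero magnetic field}

At $h=0$ we have $I=[-\frac\pi2,\frac\pi2]$ for $\Delta>1$, and $I=\mathbb R$ for $\Delta\le1$. In both cases \eqref{G} is a convolution equation. Its classical solution by Fourier transformation \cite{YY} is
\[
G_k(z)=\rho(z-\xi_k+\tfrac\eta2)=\frac i{2\pi}\,\frac{\phi(z-\xi_k)}{\theta(z-\xi_k)},
\]
where, with theta functions of nome $e^{-\zeta}$,
\[
\theta(x)=\frac\zeta\pi\sinh\frac{\pi x}\zeta,\quad\phi(x)=1\quad(\Delta\le1);
\qquad
\theta(x)=\frac{\vartheta_1(x)}{\vartheta_1'(0)},\quad\phi(x)=\frac{\vartheta_2(x)}{\vartheta_2(0)}\quad(\Delta>1).
\]
The determinant is then that of Cauchy and Frobenius \cite{Fro}:
\begin{equation}\label{frob}
\det\Bigl[\frac{\phi(z_a-\xi_k)}{\theta(z_a-\xi_k)}\Bigr]
=\phi\Bigl(\sum_a(z_a-\xi_a)\Bigr)\,
\frac{\prod_{a>b}\theta(z_a-z_b)\,\theta(\xi_b-\xi_a)}{\prod_{a,k}\theta(z_a-\xi_k)} .
\end{equation}
To check this, view both sides as functions of $z_m$. They change sign under a shift by $i\zeta$, and are $\pi$-periodic or decaying in the real direction. By induction they have the same residues. Their difference is thus a bounded entire antiperiodic function, that is, zero.

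\begin{theorem}\label{zero}
For $\Delta>1$ let $F_m^0=\lim_{M\to\infty}F_m$ at $h=0$. For $-1<\Delta\le1$ let $F_m^0=\lim_{h\downarrow0}\lim_{M\to\infty}F_m$. These limits exist, and
\begin{equation}\label{JM}
F_m^0=(-1)^p\Bigl(\frac i{2\pi}\Bigr)^m\prod_{a=1}^p\int_{I-i\zeta}\!\!dz_a\prod_{a=p+1}^m\int_Idz_a\
W_0(\z)\,\phi\Bigl(\sum_a(z_a+\tfrac{i\zeta}2)\Bigr)\frac{\prod_{a>b}\theta(z_a-z_b)}{\prod_a\theta^m(z_a+\frac{i\zeta}2)} .
\end{equation}
\end{theorem}

These are the integrals of \cite{JMMN,JM}, in the form given in \cite[section 5]{KMT}.

\begin{proof}
For $\Delta\le1$, formula \eqref{frob} and the inequality $\sum_{a>b}|x_a-x_b|\le(m-1)\sum_a|x_a|$ show that, away from its poles, $W\det[G_k(z_a)]=O(e^{-\sum_a|\operatorname{Re}z_a|})$. So $\Sigma(v)$ is also well defined for $I=\mathbb R$. By Appendix A it is the uniform limit of the functions $\Sigma(v)$ with finite $\Lambda$. By the maximum principle again, $F_m^0$ is given by the right-hand side of \eqref{inter} in all regimes.

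We claim that for $v\neq0$, $\Sigma(v)$ is the integral of $W\det[G_k(z_a)]$ over $(I-i\zeta)^p\times I^{m-p}$. Starting from this integral, raise $z_p$ to $I$, then $z_{p-1}$, and so on. The vertical sides contribute nothing, by periodicity or decay. Since $\theta(\eta)=0$, the ratio $\theta(z_a-z_b)/s(z_a-z_b+\eta)$ is regular for $0\le\operatorname{Im}(z_a-z_b)\le\zeta$. A variable already fixed at some $\xi_k$ creates no pole, by $(*)$. So only the poles $z_a=\xi_k$ are crossed, and they supply the values $g_k(\xi_l)=-\delta_{kl}$. This proves the claim. Now insert \eqref{frob}, divide by $V$, and let $v\to0$.
\end{proof}

\section*{Appendix A}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Let $-1<\Delta\le1$. We show that, as $\Lambda\to\infty$, $\Sigma(v)$ tends to its value for $I=\mathbb R$, uniformly in $|v|\le r$. All constants are independent of $v$ and of $\Lambda\ge1$. By the proof of Theorem \ref{main}, $\Sigma$ is a finite sum of terms
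\[
\int_{I^n}w(\z)\,\det\bigl[G^\Lambda_k(z_a)\bigr]\,d^n\z,
\]
where $k$ takes $n\le m$ values. For $\Delta=1$ the function $w$ grows polynomially. For $|\Delta|<1$, counting the factors of \eqref{W} gives
\begin{equation}\label{growth}
|w(\z)|\le C\prod_ae^{(n-1)|z_a|}\prod_{a>b}e^{-|z_a-z_b|}.
\end{equation}

We have $(1+K_I)(G_k^\Lambda-G_k^\infty)=K_{\mathbb R\setminus I}\,G_k^\infty=O(e^{-\pi\Lambda/\zeta})$, and the norm of $K_I$ on bounded functions is at most $1-c/\Lambda$. Hence $G_k^\Lambda-G_k^\infty=O(e^{-\Lambda})$ on $I$. This settles the case $\Delta=1$. For $|\Delta|<1$ it gives the convergence of the integral over the cube $|z_a|\le\sqrt\Lambda$. The rest of $I^n$ is negligible once we prove
\begin{equation}\label{tail}
\bigl|w(\z)\det[G_k^\Lambda(z_a)]\bigr|\le C\Lambda^{2n}\,e^{-\sum_a|z_a|}\qquad(\z\in I^n).
\end{equation}

Let $G$ be a linear combination of the $G_k^\Lambda$ with coefficients of modulus at most one, and let $f=G+K_IG$. Fix $1\le l\le m$ and put $\alpha=2l-1$. The identity $\coth x=1+2\sum_{\nu=1}^{l-1}e^{-2\nu x}+e^{-\alpha x}/\sinh x$ gives
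\[
K(x)=\sum_{\nu=1}^{l-1}c_\nu e^{-2\nu x}+e^{-\alpha x}\tilde K(x),\qquad
f(x)=\sum_{\nu=1}^{l-1}b_\nu e^{-2\nu x}+e^{-\alpha x}\tilde f(x).
\]
Here $c_\nu$ and $b_\nu$ do not depend on $l$, $\tilde f=O(e^{-|x|})$, and
\[
\tilde K(x)=\frac1{2\pi i}\Bigl(\frac{e^{i\alpha\zeta}}{\sinh(x-i\zeta)}-\frac{e^{-i\alpha\zeta}}{\sinh(x+i\zeta)}\Bigr).
\]
Suppose that $G$ satisfies the $l-1$ linear conditions
\begin{equation}\label{moments}
b_\nu=c_\nu\int_Ie^{2\nu y}G(y)\,dy\qquad(1\le\nu<l).
\end{equation}
Then $\tilde G=e^{\alpha x}G$ solves $\tilde G+\tilde K_I\tilde G=\tilde f$.

The Fourier transforms of the two terms of $\tilde K$ have moduli $e^{\pm(\pi/2-\zeta)\omega}/(2\cosh\frac{\pi\omega}2)$. Their sum is at most $1$, and at most $1-c\Lambda^{-2}$ for $|\omega|\ge1/\Lambda$. A function $\varphi$ supported in $I$ has $|\hat\varphi|^2\le2\Lambda\|\varphi\|_2^2$, so at most a fraction $2/\pi$ of $\int|\hat\varphi|^2$ comes from $|\omega|<1/\Lambda$. Hence $\tilde K_I$ has norm at most $1-c'\Lambda^{-2}$ on $L^2(I)$. It follows that $\|\tilde G\|_2\le C\Lambda^2$, and the equation for $\tilde G$ then gives
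\[
|G(x)|\le C\Lambda^2e^{-(2l-1)x}\qquad(x\in I).
\]

Consider a minor of $[G_k^\Lambda(z_a)]$ with arguments $z_1\ge\dots\ge z_q\ge0$. After a unitary change of columns, the $l$-th column satisfies \eqref{moments} for each $l$. By the rearrangement inequality the minor is then at most $C\Lambda^{2q}\prod_ae^{-(2a-1)z_a}$. The symmetry $(x,v)\mapsto(-x,-v)$ gives the analogous bound for negative arguments. In \eqref{growth}, the $a$-th largest positive variable $z$ carries the factor $e^{(2a-2)|z|}$, and so does the $a$-th most negative one. Laplace's expansion along the rows with nonnegative argument now yields \eqref{tail}.

\begin{thebibliography}{99}

\bibitem{KMT} N. Kitanine, J. M. Maillet and V. Terras, \emph{Correlation functions of the XXZ Heisenberg spin-$\frac12$ chain in a magnetic field}, Nucl. Phys. B 567 (2000) 554, math-ph/9907019.

\bibitem{JMMN} M. Jimbo, K. Miki, T. Miwa and A. Nakayashiki, \emph{Correlation functions of the XXZ model for $\Delta<-1$}, Phys. Lett. A 168 (1992) 256.

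\bibitem{JM} M. Jimbo and T. Miwa, \emph{Quantum KZ equation with $|q|=1$ and correlation functions of the XXZ model in the gapless regime}, J. Phys. A 29 (1996) 2923.

\bibitem{Sla} N. A. Slavnov, \emph{Calculation of scalar products of wave functions and form factors in the framework of the algebraic Bethe ansatz}, Theor. Math. Phys. 79 (1989) 502.

\bibitem{Kor} V. E. Korepin, \emph{Calculation of norms of Bethe wave functions}, Commun. Math. Phys. 86 (1982) 391.

\bibitem{GHS} F. G\"ohmann, N. P. Hasenclever and A. Seel, \emph{Finite temperature density matrix and two-point correlations in the antiferromagnetic XXZ chain}, J. Stat. Mech. (2005) P10015, cond-mat/0509765.

\bibitem{DGHK} J. Damerau, F. G\"ohmann, N. P. Hasenclever and A. Kl\"umper, \emph{Density matrices for finite segments of Heisenberg chains of arbitrary length}, J. Phys. A 40 (2007) 4439, cond-mat/0701463.

\bibitem{BG} H. Boos and F. G\"ohmann, \emph{On the physical part of the factorized correlation functions of the XXZ chain}, J. Phys. A 42 (2009) 315001, arXiv:0903.5043.

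\bibitem{Fuk} K. Fukai, \emph{Calculating correlation functions in integrable spin chains from local closed differential forms}, arXiv:2612.33004.

\bibitem{BS} S. Belliard and N. A. Slavnov, \emph{Why scalar products in the algebraic Bethe ansatz have determinant representation}, JHEP 10 (2019) 103, arXiv:1908.00032.

\bibitem{YY} C. N. Yang and C. P. Yang, \emph{One-dimensional chain of anisotropic spin-spin interactions I, II}, Phys. Rev. 150 (1966) 321 and 327.

\bibitem{Koz} K. K. Kozlowski, \emph{On condensation properties of Bethe roots associated with the XXZ chain}, Commun. Math. Phys. 357 (2018) 1009, arXiv:1508.05741.

\bibitem{KBI} V. E. Korepin, N. M. Bogoliubov and A. G. Izergin, \emph{Quantum Inverse Scattering Method and Correlation Functions}, Cambridge University Press, 1993.

\bibitem{DGK} M. Dugave, F. G\"ohmann and K. K. Kozlowski, \emph{Functions characterizing the ground state of the XXZ spin-$1/2$ chain in the thermodynamic limit}, SIGMA 10 (2014) 043.

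\bibitem{IKMT} A. G. Izergin, N. Kitanine, J. M. Maillet and V. Terras, \emph{Spontaneous magnetization of the XXZ Heisenberg spin-$\frac12$ chain}, Nucl. Phys. B 554 (1999) 679.

\bibitem{MT} J. M. Maillet and V. Terras, \emph{On the quantum inverse scattering problem}, Nucl. Phys. B 575 (2000) 627.

\bibitem{GK} F. G\"ohmann and V. E. Korepin, \emph{Solution of the quantum inverse problem}, J. Phys. A 33 (2000) 1199.

\bibitem{Fro} G. Frobenius, \emph{\"Uber die elliptischen Functionen zweiter Art}, J. Reine Angew. Math. 93 (1882) 53.

\end{thebibliography}

\end{document}
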